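\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Rep}{\operatorname{Rep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Outlines of tubular partitions]{Outlines of tubular partitions and the
quantum automorphism group of a homogeneous rooted tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

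\begin{abstract}
We give a short proof of the theorem of Brownlowe and Robertson that tubular
partitions describe the representation category of the quantum automorphism
group of a homogeneous rooted tree. The proof replaces each tubular partition by
its outline, which is a non-crossing pairing.
\end{abstract}

\maketitle

\section{Introduction}

A compact group is determined by its finite-dimensional unitary representations,
together with their tensor products and intertwiners. Woronowicz \cite{Wor88}
established this form of Tannaka--Krein duality for compact matrix quantum
groups, and Wang \cite{Wang97} carried it over to all compact quantum groups.
When a quantum group is given by generators and relations, it is therefore
natural to ask for a combinatorial description of its intertwiners.

In the basic examples the answer involves partitions. Non-crossing pairings
describe the free orthogonal quantum groups \cite{Ban96}, and arbitrary
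non-crossing partitions describe the quantum symmetric groups $S_n^+$ of
\cite{Wang98}. Both fit into the framework of Banica and Speicher \cite{BS09}.
The two kinds of diagram are linked by the classical operation of
\emph{fattening}, in which each block is thickened and then replaced by its
boundary; see for instance \cite[Section~7]{BBC07}. There are similar links for
free wreath products. Lemeux and Tarrago \cite{LT16} described the intertwiners
of a free wreath product by $S_n^+$ using decorated partitions and related them
to $SU_q(2)$, and Tarrago and Wahl \cite{TW18} gave a description by planar
algebras. Freslon and Weber \cite{FW24} found iterated free wreath products, and
quantum automorphism groups of finite regular rooted quantum trees, among the
dual quantum subgroups of the free unitary quantum groups.

For a finite set $X$, Brownlowe and Robertson \cite{BRa} constructed the quantum
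automorphism group $\A_X$ of the tree $X^*$ of words in $X$. In \cite{BRb} they
introduced nested non-crossing partitions, which they call \emph{tubular
partitions}, and proved that $\A_X$ is the quantum group attached to these by
Tannaka--Krein duality. Their argument has two main parts. They use rotations to
find generators for the category of tubular partitions. They then show that a
self-similarity homomorphism from \cite{BRa} acts on representations and
intertwiners and is compatible with tensor products, so that the generators can
be treated by induction on the depth of nesting.

This paper gives a proof that needs neither part. We write the required
representations down as corners of tensor products of the defining matrices of
$\A_X$. We then fatten a tubular partition at all depths at once. The result is a
single non-crossing pairing, and the linear map of the partition is a corner of
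the linear map of that pairing. Non-crossing pairings give intertwiners simply
because the defining matrices are orthogonal. No result of \cite{BRb} and no
theory of free wreath products is used.

Besides fattening, we borrow two ideas. Restricting tensor powers of a magic
unitary to tuples of suitably adjacent vertices is familiar from quantum
automorphism groups of graphs \cite{MR20,RV24}. For universality we follow
\cite[Lemma~3.9]{BRb} in embedding each object into a tensor product of chains.
Our embedding is explicit, and it is the same one that defines the
representations.

Section~\ref{sec:prelims} fixes terminology and records two elementary properties
of $\A_X$. Section~\ref{sec:tubular} describes tubular partitions and their
outlines. Section~\ref{sec:duality} contains the theorem and its proof.

\section{Preliminaries}\label{sec:prelims}

\subsection{Compact quantum groups and their representations}

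Our reference for compact quantum groups $(A,\Delta)$ is \cite{NT13}. A
\emph{unitary representation} is a finite unitary matrix $u$ over $A$ with
$\Delta(u_{i,j})=\sum_k u_{i,k}\otimes u_{k,j}$. The tensor product of two
matrices over an algebra has entries
$(u\otimes u')_{(i,k),(j,l)}=u_{i,j}u'_{k,l}$, and a scalar matrix $T$
\emph{intertwines} $u$ with $u'$ if $Tu=u'T$. Unitary representations and their
intertwiners form a $C^*$-tensor category $\Rep(A)$. In particular, composites,
tensor products and adjoints of intertwiners are intertwiners.

\subsection{Tannaka--Krein duality for compact quantum groups}

Let $\RR$ be a complete concrete rigid $C^*$-tensor category, with Hilbert spaces
$\HH_r$, generated by a set of objects $\NN$.

\begin{definition}
A \emph{model} of $\RR$ in a unital $C^*$-algebra $C$ is a family of unitaries
$b^r\in\BB(\HH_r)\otimes C$ such that
\begin{equation}\label{eq:model}
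 b^{r\otimes s}=b^r\otimes b^s \qquad\text{and}\qquad Tb^r=b^sT
\end{equation}
for all objects $r,s$ and all morphisms $T:r\to s$. A pair
$(C,\{b^\alpha\}_{\alpha\in\NN})$ is \emph{$\RR$-admissible} if the family extends
to a model. An $\RR$-admissible pair $(A,\{u^\alpha\})$ is \emph{universal} if the
entries of the $u^\alpha$ generate $A$, and every $\RR$-admissible pair
$(C,\{b^\alpha\})$ admits a $*$-homomorphism $\varphi:A\to C$ with
$(\id\otimes\varphi)u^\alpha=b^\alpha$ for all $\alpha\in\NN$.
\end{definition}

Since the entries generate, a universal pair is unique up to a unique
isomorphism.

\begin{remark}\label{rmk:completion}
Suppose that $\RR$ is the completion, under subobjects and finite direct sums, of
a concrete $C^*$-tensor category whose set of objects is $\NN$. Then it is enough
to check \eqref{eq:model} on $\NN$. Indeed, for an object $r$ choose finitely many
morphisms $V_j:\alpha_j\to r$ with $\alpha_j\in\NN$ and $\sum_jV_jV_j^*=1$, and
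put $b^r:=\sum_jV_jb^{\alpha_j}V_j^*$. For any $V:\alpha\to r$ with
$\alpha\in\NN$, applying \eqref{eq:model} to the maps $V_j^*V$ gives
$b^rV=Vb^\alpha$ and $(b^r)^*V=V(b^\alpha)^*$. These identities determine $b^r$.
Unitarity and \eqref{eq:model} follow by composing with the $V_j$ and their tensor
products.
\end{remark}

We need the duality theorem itself only to interpret the main result, in
Remark~\ref{rmk:final}.

\begin{thm}[\cite{Wor88,Wang97}]\label{thm:TK}
A universal $\RR$-admissible pair $(A,\{u^\alpha\})$ exists. The algebra $A$ is a
compact quantum group for which the members $u^r$ of the corresponding model are
unitary representations. Every unitary representation is equivalent to some
$u^r$, and the intertwiners of $u^r$ with $u^s$ are exactly the morphisms
$r\to s$.
\end{thm}

\subsection{Quantum automorphisms of a homogeneous rooted tree}

Fix a finite set $X$. Following \cite[Definition~3.2 and Theorem~3.4]{BRa}, let
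$\A_X$ be the universal $C^*$-algebra generated by projections $a_{p,q}$, indexed
by pairs of words $p,q\in X^*$ of equal length, such that
\begin{equation}\label{eq:relations}
 a_{\varnothing,\varnothing}=1,\qquad
 a_{p,q}=\sum_{y\in X}a_{px,qy}=\sum_{y\in X}a_{py,qx}\quad(x\in X).
\end{equation}
It is a compact quantum group with
$\Delta(a_{p,q})=\sum_r a_{p,r}\otimes a_{r,q}$.

\begin{notation}
We write $a^{(n)}$ for the matrix $(a_{p,q})_{p,q\in X^n}$, and $p|_h$ for the word
formed by the first $h$ letters of $p$.
\end{notation}

By \eqref{eq:relations} and induction on $n$, each row and each column of
$a^{(n)}$ sums to $1$. Distinct entries in a row or column are therefore
orthogonal, and $a^{(n)}$ is a unitary representation. The relations also give
$a_{p,q}\le a_{p|_h,q|_h}$. Hence, for $h\le\min(|p|,|p'|)$,
\begin{equation}\label{eq:orth}
 a_{p,q}\,a_{p',q'}=0\quad\text{if exactly one of $p|_h=p'|_h$ and $q|_h=q'|_h$
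 holds.}
\end{equation}

\section{The category of tubular partitions}\label{sec:tubular}

\subsection{Objects and morphisms}

We recall the category $\TT$ of \cite{BRb}, with each of the nested ellipses drawn
there written as a pair of brackets. An object is then a balanced word in the
symbols $[$ and $]$. The object $(m;\alpha_1,\dots,\alpha_m)$ of \cite{BRb} is the
word $[\alpha_1]\cdots[\alpha_m]$, a point is $[\,]$, and the unit object $0$ is
the empty word. The tensor product is concatenation.

A \emph{cell} is a matched pair of brackets. It \emph{contains} these two brackets
and everything between them. The \emph{depth} of a cell is the number of cells
containing it, itself included, and its \emph{parent} is the smallest other cell
containing it, if there is one.

Given objects $\alpha$ and $\beta$, write $\alpha$ above $\beta$, and order the
brackets by reading $\alpha$ from left to right and then $\beta$ from right to
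left. The cells of any one depth occupy disjoint intervals, so they are ordered
too. A partition of an ordered set is \emph{non-crossing} if there are no
$i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

\begin{definition}
A \emph{tubular partition} $\rho\in\TT(\alpha,\beta)$ from
$\alpha=[\alpha_1]\cdots[\alpha_m]$ to $\beta=[\beta_1]\cdots[\beta_n]$ consists of
a non-crossing partition $\pi$ of the $m+n$ cells of depth one and, for each block
$B$ of $\pi$, a tubular partition
\[
 \rho_B\in\TT\Big(\bigotimes_{[\alpha_i]\in B}\alpha_i,\
 \bigotimes_{[\beta_j]\in B}\beta_j\Big).
\]
The recursion ends with the empty partition from $0$ to $0$.
\end{definition}

We regard $\rho$ as a partition of all the cells of $\alpha$ and $\beta$, whose
blocks are those of $\pi$ and those of the $\rho_B$. The recursion unwinds as
follows.

\begin{lemma}\label{lem:unwind}
A partition $\rho$ of the cells of $\alpha$ and $\beta$ is tubular if and only if
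\begin{itemize}
\item[(T1)] cells in one block have the same depth, and their parents, if any, lie
in one block; and
\item[(T2)] at each depth, $\rho$ is non-crossing.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of cells. A tubular partition inherits (T1) from
the $\rho_B$, whose outermost cells have their parents in $B$. Blocks of equal
depth from the same $\rho_B$ do not cross, by induction. A crossing between blocks
from $\rho_B$ and $\rho_{B'}$ with $B\ne B'$ would give a crossing between $B$ and
$B'$, on passing to the enclosing cells of depth one. So (T2) holds.

Conversely, assume (T1) and (T2), and let $B$ be a block of depth one. By (T1), the
cells strictly inside the cells of $B$ form a union of blocks. The restriction of
$\rho$ to them satisfies (T1) and (T2), and so is a tubular partition $\rho_B$.
\end{proof}

Tensor products, adjoints and composites in $\TT$ are given, as for ordinary
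partitions, by juxtaposing, reflecting and stacking diagrams. Each of these
operations acts depth by depth and preserves (T1) and (T2).

\subsection{The $C^*$-tensor category}

Let $X^\alpha$ be the set of labellings of the cells of $\alpha$ by elements of
$X$, and let $\HH_\alpha:=\C^{X^\alpha}$ have orthonormal basis $\{e_v\}$. For
$\rho\in\TT(\alpha,\beta)$, the map $T_\rho:\HH_\alpha\to\HH_\beta$ has
$(w,v)$-entry $1$ if the labels given by $v\in X^\alpha$ and $w\in X^\beta$ are
constant on each block of $\rho$, and $0$ otherwise. These are the spaces and maps
of \cite{BRb}, where labellings are called generalised words.

Thus $T_\rho$ is the usual linear map of a set partition. As for all set partitions
\cite[Proposition~1.9]{BS09}, we have $T_{\rho\otimes\sigma}=T_\rho\otimes T_\sigma$
and $T_{\rho^*}=T_\rho^*$, and $T_\rho T_\sigma$ is $T_{\rho\circ\sigma}$ times a
power of $|X|$. If $\bar\alpha$ is the mirror image of $\alpha$, then pairing each
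cell with its mirror image gives tubular partitions from $0$ to
$\alpha\otimes\bar\alpha$ and to $\bar\alpha\otimes\alpha$. Their vectors
$\sum_ve_v\otimes e_{\bar v}$ and $\sum_ve_{\bar v}\otimes e_v$ solve the conjugate
equations. So the spaces
\begin{equation}\label{eq:spans}
 \RR_X(\alpha,\beta):=\spn\{T_\rho:\rho\in\TT(\alpha,\beta)\}
\end{equation}
form a concrete rigid $C^*$-tensor category. The smallest complete such category
containing them is its completion under subobjects and finite direct sums, which
we denote by $\RR_X$.

\subsection{Addresses}

The \emph{chain} $\lambda_n$ is the object with $n$ left brackets followed by $n$
right brackets. Reading labels from the outside in, we identify $X^{\lambda_n}$
with $X^n$.

\begin{notation}\label{note:address}
Let $\alpha$ have $N$ brackets, numbered from left to right. Let $n_i$ be the
number of cells containing bracket $i$, and let $h_i$ be the number containing both
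bracket $i$ and bracket $i+1$. For $v\in X^\alpha$, the \emph{address}
$v_i\in X^{n_i}$ lists the labels of the cells containing bracket $i$, from the
outside in. We put $\vec v:=(v_1,\dots,v_N)$, and define
\[
 W_\alpha:\HH_\alpha\to
 \KK_\alpha:=\HH_{\lambda_{n_1}}\otimes\dots\otimes\HH_{\lambda_{n_N}},
 \qquad W_\alpha e_v:=e_{v_1}\otimes\dots\otimes e_{v_N}.
\]
\end{notation}

For instance, if $\alpha=[\,[\,]\,[\,]\,]$ has outer label $x$ and inner labels $y$
and $z$, then $\vec v=(x,xy,xy,xz,xz,x)$.

\begin{lemma}\label{lem:address}
The map $v\mapsto\vec v$ is a bijection from $X^\alpha$ onto the set of
$(p_1,\dots,p_N)\in X^{n_1}\times\dots\times X^{n_N}$ such that
\begin{equation}\label{eq:neighbours}
 p_i|_{h_i}=p_{i+1}|_{h_i}\qquad(1\le i<N).
\end{equation}
Moreover, $W_\alpha=T_\sigma$ for some
$\sigma\in\TT(\alpha,\lambda_{n_1}\otimes\dots\otimes\lambda_{n_N})$.
\end{lemma}

\begin{proof}
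The sequence $\vec v$ satisfies \eqref{eq:neighbours} and determines $v$.
Conversely, assume \eqref{eq:neighbours}. As $i$ runs through the brackets
contained in a cell of depth $k$, the $k$th letter of $p_i$ does not change.
Labelling the cell by this letter gives a labelling $v$ with
$\vec v=(p_1,\dots,p_N)$.

Regard the cells of the $i$th factor $\lambda_{n_i}$ as copies of the cells
containing bracket $i$, and let $\sigma$ join each cell of $\alpha$ to all of its
copies. Then (T1) holds and $T_\sigma=W_\alpha$. At each depth the copies of a cell
are consecutive, and these runs occur in the same left-to-right order as the cells.
So (T2) holds.
\end{proof}

\subsection{Outlines}

\begin{definition}
The \emph{outline} $\partial\rho$ of $\rho\in\TT(\alpha,\beta)$ is the following
pairing of the brackets of $\alpha$ and $\beta$. In each block of $\rho$, we join
the last bracket of each cell by a string to the first bracket of the next cell of
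that block. Here \emph{first}, \emph{last} and \emph{next} refer to the order fixed
above, and the final cell of a block is followed by its initial cell.
\end{definition}

Each string joins two brackets whose cells have the same depth. So we may define
$T_{\partial\rho}:\KK_\alpha\to\KK_\beta$ to have entry $1$ when the two ends of
every string carry the same word, and $0$ otherwise.

\begin{example}
Let $\alpha=\beta=[\,[\,]\,[\,]\,]$. Suppose that $\rho$ joins the two outer cells,
joins the first inner cell of $\alpha$ to both inner cells of $\beta$, and leaves
the remaining cell alone. Below, the blocks of $\rho$ are shaded and the six
strings of $\partial\rho$ are drawn in black.
\begin{center}
\begin{tikzpicture}
 \fill[black!8] (1,0) rectangle (6,2);
 \fill[black!25] (2,2) -- (2,0) -- (3,0) to[out=90,in=90,looseness=1.5] (4,0)
   -- (5,0) to[out=90,in=-90] (3,2) -- cycle;
 \fill[black!25] (4,2) to[out=-90,in=-90,looseness=1.5] (5,2) -- cycle;
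 \draw[thick] (1,0) -- (1,2) (2,0) -- (2,2) (6,0) -- (6,2);
 \draw[thick] (3,0) to[out=90,in=90,looseness=1.5] (4,0);
 \draw[thick] (5,0) to[out=90,in=-90] (3,2);
 \draw[thick] (4,2) to[out=-90,in=-90,looseness=1.5] (5,2);
 \foreach \t in {1,2,4}{\node[above] at (\t,2) {$[$}; \node[below] at (\t,0) {$[$};}
 \foreach \t in {3,5,6}{\node[above] at (\t,2) {$]$}; \node[below] at (\t,0) {$]$};}
\end{tikzpicture}
\end{center}
\end{example}

\begin{lemma}\label{lem:outline}
For every $\rho\in\TT(\alpha,\beta)$, the pairing $\partial\rho$ is non-crossing,
and
\[
 T_\rho=W_\beta^*\,T_{\partial\rho}\,W_\alpha .
\]
\end{lemma}

\begin{proof}
Take two strings, the first coming from a block $B$ of depth $d$ and the second
from a block of depth at least $d$. By (T1), both ends of the second string are
contained in cells of a single block $B'$ of depth $d$. If $B'\ne B$, a crossing of
the strings would give a crossing of $B$ and $B'$, contrary to (T2). If $B'=B$, the
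first string spans the gap between two cyclically consecutive cells of $B$, and the
second string has no end in that gap. So the strings do not cross.

Now let $v\in X^\alpha$ and $w\in X^\beta$. If the labels are constant on the blocks
of $\rho$, then by (T1) the two ends of each string have the same address.
Conversely, if the ends of each string have the same address, then comparing last
letters shows that consecutive cells of each block have the same label. Hence the
$(w,v)$-entry of $T_\rho$ equals the $(\vec w,\vec v)$-entry of $T_{\partial\rho}$.
\end{proof}

\section{Tannaka--Krein duality}\label{sec:duality}

The following is \cite[Theorem~4.1]{BRb}, with the representations made explicit.

\begin{thm}\label{thm:main}
Let $X$ be a finite set, and let $\RR_X$ be the smallest complete concrete rigid
$C^*$-tensor category containing the spaces \eqref{eq:spans}. For $\alpha\in\TT$
with $N$ brackets, define a matrix $u^\alpha$ over $\A_X$ by
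\begin{equation}\label{eq:u}
 u^\alpha_{v,w}:=a_{v_1,w_1}a_{v_2,w_2}\cdots a_{v_N,w_N}\qquad(v,w\in X^\alpha).
\end{equation}
Then each $u^\alpha$ is a unitary representation of $\A_X$, and
$(\A_X,\{u^\alpha\}_{\alpha\in\TT})$ is the unique universal $\RR_X$-admissible
pair.
\end{thm}

The next lemma is the elementary half of the description of the free orthogonal
quantum groups in \cite{Ban96,BS09}. We include the argument.

\begin{lemma}\label{lem:pairings}
Let $\theta$ be a non-crossing pairing of upper points carrying integers
$m_1,\dots,m_M$ and lower points carrying integers $n_1,\dots,n_N$, in which paired
points carry the same integer. Define $T_\theta$ in the same way as
$T_{\partial\rho}$. Then $T_\theta$ intertwines
$a^{(m_1)}\otimes\dots\otimes a^{(m_M)}$ with
$a^{(n_1)}\otimes\dots\otimes a^{(n_N)}$.
\end{lemma}

\begin{proof}
Since $\sum_ra_{p,r}a_{q,r}=\delta_{p,q}1$, the vector
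$\xi_n:=\sum_{p\in X^n}e_p\otimes e_p$ intertwines the trivial representation with
$a^{(n)}\otimes a^{(n)}$. If some string has both ends in the lower row, then an
innermost such string joins neighbouring points. Removing it leaves a non-crossing
pairing $\theta'$ with $T_\theta=(1\otimes\xi_n\otimes1)T_{\theta'}$ for some $n$.
A string with both ends in the upper row is removed in the same way, using
$\xi_n^*$. If there are no strings of either kind, then $T_\theta$ is the identity.
The result follows by induction on the number of strings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the pair is admissible. In Notation~\ref{note:address}, consider
the unitary representation
\[
 U^\alpha:=a^{(n_1)}\otimes\dots\otimes a^{(n_N)}
\]
on $\KK_\alpha$. Its entries are the products $a_{p_1,q_1}\cdots a_{p_N,q_N}$. If
exactly one of the sequences $(p_i)$ and $(q_i)$ satisfies \eqref{eq:neighbours},
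then two neighbouring factors have product zero by \eqref{eq:orth}. So $U^\alpha$
is block diagonal, and by Lemma~\ref{lem:address} the block indexed by the
sequences satisfying \eqref{eq:neighbours} is $u^\alpha$. Thus $u^\alpha$ is a
unitary representation, and $W_\alpha$ intertwines $u^\alpha$ with $U^\alpha$.

For $\rho\in\TT(\alpha,\beta)$, Lemmas~\ref{lem:outline} and~\ref{lem:pairings} now
exhibit $T_\rho$ as the composite of the intertwiners
\[
 u^\alpha\xrightarrow{\ W_\alpha\ }U^\alpha
 \xrightarrow{\ T_{\partial\rho}\ }U^\beta
 \xrightarrow{\ W_\beta^*\ }u^\beta .
\]
Formula \eqref{eq:u} gives $u^{\alpha\otimes\beta}=u^\alpha\otimes u^\beta$, so the
pair is admissible by Remark~\ref{rmk:completion}. Also $u^{\lambda_n}=a^{(n)}$,
because $a_{p,q}\le a_{p|_h,q|_h}$. Hence the entries of the $u^\alpha$ generate
$\A_X$.

To prove universality, let $(C,\{b^\alpha\}_{\alpha\in\TT})$ be an
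$\RR_X$-admissible pair, and put $b_{p,q}:=b^{\lambda_n}_{p,q}$ for $p,q\in X^n$.
The unitary $b^0=b^0\otimes b^0$ is idempotent, so $b_{\varnothing,\varnothing}=1$.
Between any two objects, the partition with a single block at each depth satisfies
(T1) and (T2). From $\lambda_n$ to $\lambda_n\otimes\lambda_n$ and from $\lambda_n$
to $\lambda_{n+1}$, it gives the morphisms
\[
 D:e_p\mapsto e_p\otimes e_p \qquad\text{and}\qquad
 J:e_p\mapsto\sum_{x\in X}e_{px}.
\]
The $((p,p),q)$-entry of $Db^{\lambda_n}=(b^{\lambda_n}\otimes b^{\lambda_n})D$
reads $b_{p,q}=b_{p,q}^2$. An entry of a unitary has norm at most one, and an
idempotent of norm at most one in a $C^*$-algebra is a projection. So $b_{p,q}$ is a
projection. The $(px,q)$-entry of $Jb^{\lambda_n}=b^{\lambda_{n+1}}J$ and the
$(p,qx)$-entry of $b^{\lambda_n}J^*=J^*b^{\lambda_{n+1}}$ read
\[
 b_{p,q}=\sum_{y\in X}b_{px,qy}\qquad\text{and}\qquad
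 b_{p,q}=\sum_{y\in X}b_{py,qx}.
\]
The $b_{p,q}$ therefore satisfy \eqref{eq:relations}, and there is a
$*$-homomorphism $\varphi:\A_X\to C$ with $\varphi(a_{p,q})=b_{p,q}$.

Finally, $W_\alpha$ is a morphism of $\RR_X$ by Lemma~\ref{lem:address}, so
\[
 W_\alpha b^\alpha
 =(b^{\lambda_{n_1}}\otimes\dots\otimes b^{\lambda_{n_N}})W_\alpha .
\]
Taking the $(\vec v,w)$-entry gives
\begin{equation}\label{eq:forced}
 b^\alpha_{v,w}=b_{v_1,w_1}\cdots b_{v_N,w_N}=\varphi(u^\alpha_{v,w}).
\end{equation}
So the pair is universal, and hence unique up to a unique isomorphism.
\end{proof}

\begin{remark}\label{rmk:final}
The comultiplication supplied by Theorem~\ref{thm:TK} agrees with $\Delta$, since
both make every $u^{\lambda_n}=a^{(n)}$ a representation. Thus $\Rep(\A_X)$ is
equivalent to $\RR_X$, and the intertwiners of $u^\alpha$ with $u^\beta$ are spanned
by the maps $T_\rho$ with $\rho\in\TT(\alpha,\beta)$. Moreover, \eqref{eq:forced}
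shows that an admissible family is determined by its values on chains. So
\eqref{eq:u} is a closed formula for the representations that are constructed
recursively in \cite{BRb}.
\end{remark}

\end{document}
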